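\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\load}{\mathcal L}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}

\title{Order-selection Prophet Inequality with a Head Start:\\
A Short Proof of the Ratio $0.74500001$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
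\maketitle

\begin{abstract}
We revisit the order-selection prophet inequality, in which a gambler arranges independent
nonnegative random values in an order of her choice and then stops at one of them. Peng and
Tang showed that she can secure $0.74500001$ times the expected maximum, by means of an
interval-arithmetic certificate with more than $600{,}000$ regions. We give a short proof of
this guarantee, including its exact item-wise form. Our algorithm is their baseline
construction with one change: each item carries out its early inspections slightly ahead of
time, by an amount given by an explicit formula. The main step is a bound on the overload of
an item under the baseline that is linear in the item's hazard, so that all overloads
together stay below $0.0164$. The proof uses no fixed point, no iterative balancing, and no
certificate. Its numerical input is the values of eight one-dimensional integrals of
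elementary functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prophet inequality measures what is lost when one of several independent random values
must be chosen online rather than in hindsight. In a prescribed order, half of the expected
maximum is attainable, and in general no more \citep{KS77,SC84}. In the
\emph{order-selection} model of \citet{Hill83}, the gambler is given the distributions of
$V_1,\ldots,V_n\ge0$ and picks the order herself. Her algorithm is
\emph{$\Gamma$-competitive} if it earns at least $\Gamma\,\E[\max_iV_i]$ in expectation,
whatever the distributions. Identically distributed values show that $\Gamma$ cannot exceed
the i.i.d.\ constant $\Gamma_\star\approx0.74544$ \citep{HK82,Kertz86}.

Algorithms with independent random arrival times reached $0.7251$ \citep{PT22} and $0.7258$
\citep{BC23}. \citet[Theorem~6.1]{PTv1} then closed almost all of the remaining gap with
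the ratio $0.74500001$. Their algorithm is specified by $69$ integers found by numerical
search, and it is verified on $632{,}945$ regions of a four-dimensional parameter space. We
prove the same guarantee from first principles in a few pages.

\subsection{Our Approach and Results}\label{sec:approach}

\paragraph{The result.}
Theorem~\ref{thm:main} gives an algorithm with independent arrival times and item-dependent
thresholds that accepts each item, given its value, exactly $\Gamma=0.74500001$ times as
often as the prophet does. Hence $\E[\ALG]=\Gamma\,\E[\OPT]$ for arbitrary independent
nonnegative values. These are the guarantees of \citet[Theorem~6.1]{PTv1}. We obtain them
with a different algorithm, which is not an allocation kernel in their sense, and we make no
claim about their particular kernel $K_1$.

\paragraph{A linear bound for the baseline.}
To meet its target, each item must arrive with a certain total probability, its
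\emph{load}, and the task is to keep all loads below one. The baseline kernel $K_0$ of
\citet{PTv1} narrowly fails to do so. We bound its load by the i.i.d.\ load
$J\approx0.9991$ plus a term controlled by a \emph{linear} functional of the item's
cumulative hazard (Proposition~\ref{prop:baseline}). The hazards of the items add up to a
fixed function. Their overloads therefore add up to less than $0.0164$, however many items
there are.

\paragraph{A head start.}
The linear functional gives negative weight to hazard at the highest values. An overloaded
item therefore seldom stops the algorithm early, and its early inspections can be moved
forward at little cost to the others. We let each item take a head start whose cost is at
most about a twentieth of its own overload bound. This removes the overload, and the total
cost fits into the slack $1-J$.

\subsection{Related Work}\label{sec:related}

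\paragraph{Ideas we build on.}
The arrival construction of Section~\ref{sec:model} is due to \citet{PT22} and
\citet{BC23}. From \citet{PTv1} we take the baseline thresholds, the exponential
coordinates, the bound $x(r)\le e^{-r}(1+h(r))$, the treatment of atoms, and the observation
that the baseline serves some items too late. Their certificate also sharpens this bound by
a correction term, which they estimate by exchanging two integrals and then evaluate cell by
cell. We use the same exchange, with a window that makes the correction explicit. Helping an
overloaded item at the expense of the others appears in \citet{BC23} and \citet{Li26}, and
the bounds $0\le p\le1$ in Lemma~\ref{lem:sensitivity} correspond to
\citet[Lemma~2.2]{Li26}. Everything we use is proved below. Our contribution is the linear
bound and the head-start rule.

\paragraph{The sharp constant.}
Three recent preprints attain $\Gamma_\star$ itself and so imply the ratio proved here.
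\citet{Li26} adjusts item weights iteratively and reduces a weighted load inequality to a
two-variable inequality, which is verified by an integer computation with directed rounding.
\citet{Singhal26} chooses item speeds by Brouwer's theorem and treats three ranges of
speeds, two of them with computer assistance. \citet{PTv2}, as described by \citet{Li26},
correct $K_0$ through a second-variation analysis and a Green function. Our argument stops
short of $\Gamma_\star$. It spends the last $4.4\times10^{-4}$ to avoid any balancing
between items.

\subsection{Organization}
Section~\ref{sec:model} sets up the algorithm. Section~\ref{sec:baseline} bounds the
baseline load, Section~\ref{sec:head} chooses the head starts and proves the theorem, and
Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:estimates} collects estimates on
explicit functions of one variable, and Appendix~\ref{app:atoms} deals with atoms.

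\section{Model and Algorithmic Framework}\label{sec:model}

Fix $\Gamma=0.74500001$. The values $V_1,\ldots,V_n$ are independent and nonnegative, and
until Appendix~\ref{app:atoms} they are atomless. We write $I^*$ for the index of the
maximum $\OPT$, $I$ for the index of the accepted item, and $\ALG$ for the reward, which is
zero if nothing is accepted.

\subsection{Ranks and Thresholds}

Let $F$ be the distribution function of $\OPT$. The \emph{rank} and the \emph{cumulative
hazard} of item $i$ are
\[
 R_i:=-\log F(V_i)\in[0,\infty],\qquad h_i(r):=-\log\Pp(R_i>r).
\]
Since $\min_iR_i=-\log F(\OPT)$ is a standard exponential variable,
\begin{equation}\label{eq:sum}
 \sum_ih_i(r)=r\qquad(r\ge0).
\end{equation}
Each $h_i$ is nonnegative and nondecreasing, so it is Lipschitz, with $h_i(0)=0$ and
$0\le h_i'\le1$. Almost surely, $I^*$ is the unique item of smallest rank. Hence
\[
 X_i:=\Pp(I^*=i\mid V_i)=e^{h_i(R_i)-R_i}\qquad(X_i=0\text{ if }R_i=\infty),
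\]
which is nonincreasing in $R_i$ and nondecreasing in $V_i$. We drop the index when only one
item is under discussion. Put
\[
 A(x):=\E[(X-x)_+],\qquad a(r):=\int_0^rh(u)e^{-u}\dd u,\qquad
 x(r):=\min\{x\ge e^{-r}:A(x)\le a(r)\}.
\]
We call $x(r)$ the \emph{threshold path}. Let $q(r):=\Pp(X\ge x(r))$ be the probability of
meeting the threshold.

\begin{lemma}[Threshold path]\label{lem:path}\leavevmode
\begin{enumerate}
\item[(a)] For every $r\ge0$,
\[
 e^{-r}\le x(r)\le e^{-r}\bigl(1+h(r)\bigr)
 -\int_r^\infty\ind\{u-h(u)/2\le r\}\,e^{-u}\bigl(1-h'(u)\bigr)\dd u .
\]
\item[(b)] The path $x$ is absolutely continuous and decreases from $1$ to $0$. Almost
everywhere, its speed $v:=-x'$ satisfies $qv=he^{-r}$ and $v\le(1+h)e^{-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C(s):=\E[X\ind\{R\le s\}]=\int_0^se^{-u}h'(u)\dd u$. Integration by parts gives
$a(r)=\int_0^\infty(e^{-u}-e^{-r})_+h'(u)\dd u$, so
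\begin{equation}\label{eq:a}
 a(r)\ge C(s)-e^{-r}h(s)\quad\text{for all $s\ge0$, with equality at $s=r$.}
\end{equation}
In particular, $A(e^{-r})\ge C(r)-e^{-r}(1-e^{-h(r)})\ge a(r)$. As $A$ is continuous and
$A(1)=0$, the path is well defined and $A(x(r))=a(r)$.

(a) The map $u\mapsto u-h(u)/2$ is continuous, strictly increasing, and unbounded. Let
$s\ge r$ solve $s-h(s)/2=r$, and put $\xi:=e^{h(s)-s}\ge e^{-r}$. We have $X\ge\xi$ when
$R\le s$, and $X\le\xi$ otherwise. Using $e^k-1\ge ke^{k/2}$ for $k\ge0$, and
then~\eqref{eq:a},
\[
 A(\xi)=C(s)-e^{-s}\bigl(e^{h(s)}-1\bigr)\le C(s)-e^{-r}h(s)\le a(r).
\]
Thus $x(r)\le\xi$. Since $A$ is $1$-Lipschitz,
\[
 C(r)-e^{-r}h(r)=A(x(r))\le A(\xi)+\xi-x(r)=C(s)+e^{-s}-x(r).
\]
This rearranges to $x(r)\le e^{-r}(1+h(r))-\int_r^se^{-u}(1-h'(u))\dd u$.

(b) By (a), $x(0)=1$ and $x(r)\to0$. On the initial interval where $h=0$, we have
$x(r)=e^{-r}$ and $A(e^{-r})=0$, so $q=0$ in its interior; by (a), $x$ is continuous at its
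right endpoint. Now let $h(r)>0$. Then $x(r)\le e^{h(r)-r}$ by (a), so
\[
 q(r)\ge\Pp(R\le r)=1-e^{-h(r)}\ge\frac{h(r)}{1+h(r)}.
\]
For $s>r$, the positive number $a(s)-a(r)=\int_{x(s)}^{x(r)}\Pp(X\ge z)\dd z$ lies between
$q(r)$ and $q(s)$ times $x(r)-x(s)$. Hence $x$ is decreasing and locally Lipschitz where
$h>0$, and $qv=a'=he^{-r}$ almost everywhere. The bound on $v$ follows.
\end{proof}

\subsection{Independent Arrivals with Head Starts}

Each item draws a random \emph{label} $r>0$, which determines both its threshold and its
arrival time. Given a \emph{head start} $\delta_i\ge0$, label $r$ of item $i$ arrives at the
(possibly negative) time
\[
 \tau_i(r):=r-\delta_i\ind\{r\le1\}.
\]
Define
\begin{equation}\label{eq:S}
 S(t):=1-\Gamma\sum_j\int_0^\infty\ind\{\tau_j(r)\le t\}\,h_j(r)e^{-r}\dd r,
 \qquad
 \nu_i(r):=\frac{\Gamma v_i(r)}{S(\tau_i(r))}.
\end{equation}
By~\eqref{eq:sum}, $S\ge1-\Gamma$, so $\nu_i$ is integrable. For a fixed item and any
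integrable $\nu\ge0$, let
\[
 \sigma_\nu(r):=\exp\Bigl(-\int_0^rq\nu\Bigr),\qquad
 \load(\nu):=\int_0^\infty\nu\sigma_\nu .
\]
The \emph{load} of item $i$ is $L_i:=\load(\nu_i)$, computed with $q=q_i$.

\begin{tcolorbox}
\begin{center}\small\textbf{Algorithm: Independent Arrivals with Head Starts}\end{center}
\begin{enumerate}
\item Independently of everything else, give item $i$ a label $r_i$ with density
$\nu_i\sigma_{\nu_i}$, and skip the item with the remaining probability $1-L_i$.
\item Go through the labeled items by increasing $\tau_i(r_i)$, and stop at the first one
with $X_i\ge x_i(r_i)$.
\end{enumerate}
\end{tcolorbox}

\begin{proposition}\label{prop:arrival}
If $L_i\le1$ for all $i$, then $\Pp(I=i\mid V_i)=\Gamma\,\Pp(I^*=i\mid V_i)$ almost surely
for all $i$, and $\E[\ALG]=\Gamma\,\E[\OPT]$.
\end{proposition}

\begin{proof}
Arrival times have densities, so ties have probability zero. Item $j$ has a label at most
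$r$ and meets its threshold with probability
$\int_0^rq_j\nu_j\sigma_{\nu_j}=1-\sigma_{\nu_j}(r)$. Since $\tau_j$ is increasing and
$q_jv_j=h_je^{-r}$, the probability that no item has arrived and met its threshold by time
$t$ is
\[
 \exp\Bigl(-\sum_j\int_{\{\tau_j\le t\}}\frac{\Gamma h_j(r)e^{-r}}{S(\tau_j(r))}\dd r\Bigr)
 =\exp\Bigl(\int_{-\infty}^t\frac{\dd S}{S}\Bigr)=S(t).
\]
Removing the factor that belongs to item $i$, we see that with label $r$ it is reached with
probability $S(\tau_i(r))/\sigma_{\nu_i}(r)$, whatever its value. The product of this
probability and the label density is $\Gamma v_i(r)$. Therefore
\[
 \Pp(I=i\mid V_i)=\Gamma\int_0^\infty\ind\{x_i(r)\le X_i\}\,v_i(r)\dd r=\Gamma X_i.
\]
Multiply by $V_i$, take expectations, and sum over $i$.
\end{proof}

\section{A Linear Bound for the Baseline}\label{sec:baseline}

The \emph{baseline} is the case in which all head starts vanish. Put
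\[
 c:=\frac{1-\Gamma}{\Gamma},\qquad D(r):=ce^r+1+r,\qquad
 \theta(r):=\frac{D'(r)}{D(r)}=1-\frac r{D(r)}.
\]
By~\eqref{eq:sum}, the function $S$ is then $S_0(t)=\Gamma e^{-t}D(t)$ for $t\ge0$, and
$S_0(t)=1$ for $t\le0$. Write $w:=\Gamma/S_0$. For $t\ge0$,
\begin{equation}\label{eq:w}
 w(t)=\frac{e^t}{D(t)},\qquad w'(t)=\frac{te^t}{D(t)^2},\qquad
 -(\log S_0)'(t)=\frac t{D(t)}.
\end{equation}
The baseline load of an item is $\load(vw)$. We compare it with
$J:=\int_0^\infty\dd r/D(r)$, using the functions
\begin{equation}\label{eq:m}
 m(r):=\begin{cases}
 \dfrac r2-\dfrac43,&r\le2,\\[3mm]
 \dfrac r2-1-\dfrac r{2D'}+\dfrac{3(4r\theta-5)^2}{64(8\theta-3)},&r>2,
 \end{cases}
\end{equation}
\[
 M(r):=\int_r^\infty\frac{m(u)}{D(u)^2}\dd u,\qquad
 \beta(r):=\int_r^\infty\frac u{D(u)^2}\dd u .
\]
Integrating $(1/D)'=r/D^2-1/D$ gives $J=\Gamma+\beta(0)$. The next lemma does not involve
the input, and it is proved in Appendix~\ref{app:estimates}.

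\begin{lemma}[One-variable estimates]\label{lem:estimates}\leavevmode
\begin{enumerate}
\item[(a)] $D(r)\ge\max\{2r,\ r^2,\ (1+r)/\Gamma\}$. In particular, $1/2\le\theta\le1$.
\item[(b)] $\dfrac r2-1-\beta D+\dfrac{3(4r\theta-5)_+^2}{64(8\theta-3)}\le m(r)$ for all
$r\ge0$.
\item[(c)] The function $m$ is increasing and changes sign at some $r_*<5/2$.
\item[(d)] $\int_0^\infty M_+<0.0164$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Baseline load]\label{prop:baseline}
For every item, there is a number $\sigma_*\in[0.45,1]$ such that
\[
 \load(vw)\le J+\sigma_*\int_0^\infty\frac{mh}{D^2}\dd r .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:path}(b), $\sigma:=\sigma_{vw}$ equals $\exp(-\int_0^rh/D)$. Put
$\psi:=\sigma/D^2$ and $W:=\sigma w$. Then $W$ is bounded, $W(0)=\Gamma$, and
$W'=e^r\psi\,(r-h)\ge0$. Integrate by parts, insert Lemma~\ref{lem:path}(a), and exchange
the order of integration in the resulting double integral:
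\begin{equation}\label{eq:start}
\begin{aligned}
 \load(vw)=\Gamma+\int_0^\infty xW'
 \le{}&\Gamma+\int_0^\infty\psi\,(1+h)(r-h)\dd r\\
 &-\int_0^\infty(1-h')\Bigl(e^{-r}\int_{r-h(r)/2}^rW'(t)\dd t\Bigr)\dd r .
\end{aligned}
\end{equation}
Since $\int_0^\infty\psi r=-\int_0^\infty\sigma\beta'=\beta(0)-\int_0^\infty\psi\beta Dh$,
the first two terms of this bound add up to
\begin{equation}\label{eq:crude}
 J+\int_0^\infty\psi\bigl[(r-1-\beta D)h-h^2\bigr]\dd r .
\end{equation}

We turn to the last term. The function $e^r\psi$ is nonincreasing because $\theta\ge1/2$.
Hence $W'(t)\ge e^r\psi(r)(t-h(t))\ge e^r\psi(r)(t-h(r))$ for $0\le t\le r$, and the
expression in large parentheses in~\eqref{eq:start} is at least $\psi\,(rh/2-5h^2/8)$. Let
\[
 \Phi:=\frac{rh^2}4-\frac{5h^3}{24},\qquad\text{so that}\qquad
 h'\Bigl(\frac{rh}2-\frac{5h^2}8\Bigr)=\Phi'-\frac{h^2}4.
\]
We have $-\psi'=(2\theta+h/D)\psi$, and $\psi\Phi$ vanishes at $0$ and $\infty$. Another
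integration by parts therefore bounds the last term of~\eqref{eq:start}, including its
sign, by
\begin{equation}\label{eq:correction}
 \int_0^\infty\psi\Bigl[-\frac{rh}2+\frac{5h^2}8-\frac{h^2}4
 +\Bigl(2\theta+\frac hD\Bigr)\Phi\Bigr]\dd r .
\end{equation}
Add~\eqref{eq:crude} and~\eqref{eq:correction}, substitute $r/D=1-\theta$, and drop the
nonpositive term in $h^4$:
\[
 \load(vw)\le J+\int_0^\infty\psi h\Bigl[\frac r2-1-\beta D
 +\frac{4r\theta-5}8\,h-\frac{8\theta-3}{12}\,h^2\Bigr]\dd r .
\]
The maximum of the bracket over $h\ge0$ is the left side of Lemma~\ref{lem:estimates}(b), so
the bracket is at most $m(r)$. Finally, $\sigma$ is nonincreasing, so
Lemma~\ref{lem:estimates}(c) gives $\sigma m\le\sigma(r_*)m$ everywhere. Take
$\sigma_*:=\sigma(r_*)$. By $h(r)\le r$ and~\eqref{eq:w}, $\sigma_*\ge S_0(5/2)>0.45$.
\end{proof}

Define the \emph{overload bound} and the \emph{early hazard} of item $i$ by
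\[
 \ell_i:=\int_0^\infty h_i'M_+\dd r,\qquad s_i:=\int_0^1\frac{h_i}{D^2}\dd r .
\]
We have $\int_0^\infty mh_i/D^2=\int_0^\infty h_i'M\le\ell_i$, and $\sum_ih_i'=1$
by~\eqref{eq:sum}. Together with Lemma~\ref{lem:estimates}(d) and $J<1$
(Table~\ref{tab:integrals}), this gives
\begin{equation}\label{eq:budget}
 \sum_i\ell_i<0.0164,\qquad\load(v_iw)\le J+\ell_i<1.02 .
\end{equation}

\section{Head Starts with Competitive Ratio Above \texorpdfstring{$0.745$}{0.745}}
\label{sec:head}

\subsection{The Head Starts}

Set
\begin{equation}\label{eq:rule}
 \omega_i:=\min\Bigl\{\frac15,\ \frac{\ell_i}{\ell_i+20s_i}\Bigr\},\qquad
 \delta_i:=-\log(1-\omega_i),
\end{equation}
with $\omega_i:=0$ if $\ell_i=0$. The head start of an item depends only on its own hazard.
By convexity $\delta_i\le5\log(5/4)\,\omega_i$, and so
\begin{equation}\label{eq:rule-facts}
 \delta_i\le\log\frac54,\qquad\delta_i\le1.12\,\omega_i,\qquad
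 (e^{\delta_i}-1)s_i\le\frac{\ell_i}{20}.
\end{equation}
Write $\bar\nu(r):=v(r)w(\tau(r))$. We pass from the baseline $vw$ to the actual $\nu$
of~\eqref{eq:S} in two steps. Replacing $vw$ by $\bar\nu$ accounts for the item's earlier
arrival and lowers its load. Replacing $\bar\nu$ by $\nu$ accounts for the change from $S_0$
to $S$ and raises it. Both steps rest on the following lemma.

\begin{lemma}[Sensitivity of the load]\label{lem:sensitivity}
Along a segment of nonnegative integrable functions with direction $f$, the derivative of
$\load$ at the point $\nu$ is $\int_0^\infty fp$, where
$\max\{0,\,1-q\load(\nu)\}\le p\le1$.
\end{lemma}

\begin{proof}
Differentiation under the integral and Fubini's theorem give
$p(r)=\sigma_\nu(r)-q(r)\int_r^\infty\nu\sigma_\nu$, which is at most one. Since $q$ is
nondecreasing, $p(r)\ge\sigma_\nu(r)-\int_r^\infty q\nu\sigma_\nu=\sigma_\nu(\infty)\ge0$.
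For the same reason,
$\sigma_\nu(r)=1-\int_0^rq\nu\sigma_\nu\ge1-q(r)\int_0^r\nu\sigma_\nu$, which gives the
remaining bound.
\end{proof}

\subsection{Cost and Saving}

\begin{lemma}[Cost of all head starts]\label{lem:cost}
Every item satisfies $L\le\load(\bar\nu)+0.0009\,(1+h(1))$.
\end{lemma}

\begin{proof}
By~\eqref{eq:S},
\[
 S_0(t)-S(t)=\Gamma\sum_j\int_0^1\ind\{r-\delta_j\le t<r\}\,h_j(r)e^{-r}\dd r,
\]
which is nonnegative and vanishes for $t\ge1$. For $r\le1$, Lemma~\ref{lem:path}(b) gives
$v(r)\le(1+h(1))e^{-\tau(r)}$. Using $p\le1$ in Lemma~\ref{lem:sensitivity},
\[
 L-\load(\bar\nu)\le\int_0^1(\nu-\bar\nu)\le(1+h(1))\,\Theta,\qquad
 \Theta:=\Gamma\int_{-\infty}^1e^{-t}\,\frac{S_0(t)-S(t)}{S_0(t)S(t)}\dd t .
\]
On $[0,1]$, Lemma~\ref{lem:estimates}(a) gives $-(\log S_0)'=t/D\le\Gamma/2<3/8$. So for
$t\le1$,
\[
 S(t)\ge S_0\bigl(\min\{t+\log\tfrac54,\,1\}\bigr)\ge(4/5)^{3/8}S_0(t)\ge S_0(t)/1.09 .
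\]
Since also $S_0(t)\ge S_0(r)=\Gamma e^{-r}D(r)$ for $t<r$,
\[
 \Theta\le1.09\sum_j\int_0^1\frac{h_j(r)e^r}{D(r)^2}\int_{r-\delta_j}^re^{-t}\dd t\dd r
 =1.09\sum_j(e^{\delta_j}-1)s_j\le\frac{1.09\cdot0.0164}{20}<0.0009,
\]
by~\eqref{eq:rule-facts} and~\eqref{eq:budget}.
\end{proof}

\begin{lemma}[Saving from one's own head start]\label{lem:saving}
Every item satisfies $\load(\bar\nu)\le\load(vw)-P_+$, where
\[
 P:=0.0164\,(6\omega-5\omega^2)-0.131\,\omega h(1)-1.15\,\omega\int_0^1\frac{rh}{D^2}\dd r .
\]
\end{lemma}

\begin{proof}
Let $\Psi(r):=w(r)-w(r-\delta)\ge0$, so that $vw-\bar\nu=\Psi v\,\ind\{r\le1\}$. Since
$p\ge0$, the load is nonincreasing along the segment from $vw$ to $\bar\nu$. It therefore
stays below $1.02$, by~\eqref{eq:budget}. Thus the total decrease is nonnegative, and by
Lemma~\ref{lem:sensitivity} it is at least
\begin{equation}\label{eq:decrease}
 \int_0^1(1-1.02\,q)\Psi v=\int_0^1\Psi v-1.02\int_0^1\Psi he^{-r}\dd r .
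\end{equation}
On $(0,1]$ we have $(\log w')'=1/t+1-2\theta\ge0$, so $w'$ is nondecreasing on
$(-\infty,1]$. Hence $\Psi$ is nondecreasing on $[0,1]$, with $\Psi(0)=0$ and
\[
 \Psi(r)e^{-r}\le\delta w'(r)e^{-r}\le1.12\,\omega r/D(r)^2 .
\]
This accounts for the last term of $P$, and it gives $\Psi(1)/e\le0.131\,\omega$. By
Lemma~\ref{lem:path}(a),
\[
 \int_0^1\Psi v=\int_0^1\Psi'\cdot\bigl(x-x(1)\bigr)
 \ge\int_0^1\Psi'\cdot\Bigl(e^{-r}-\frac{1+h(1)}e\Bigr)\dd r
 \ge\int_0^1\Psi e^{-r}\dd r-0.131\,\omega h(1).
\]
Finally, Fubini's theorem and~\eqref{eq:w} give
\[
 \int_0^1\Psi e^{-r}\dd r
 =\omega\int_0^1\frac t{D^2}\dd t-\int_{1-\delta}^1\frac t{D^2}\,(e^{t-1}-e^{-\delta})\dd t .
\]
The first integral on the right exceeds $0.0984$ (Table~\ref{tab:integrals}). In the second,
$t/D^2\le\Gamma^2/4<0.139$ by Lemma~\ref{lem:estimates}(a), and the other factor is convex
and rises from $0$ to $\omega$. The second integral is therefore at most
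$0.139\,\omega\delta/2\le0.082\,\omega^2$. As
$0.0984\,\omega-0.082\,\omega^2=0.0164\,(6\omega-5\omega^2)$, the
quantity~\eqref{eq:decrease} is at least $P$.
\end{proof}

\subsection{The Guarantee}

\begin{theorem}[Guarantee for the head starts]\label{thm:main}
Let $\Gamma=0.74500001$. With the head starts~\eqref{eq:rule}, every item of every atomless
input has load at most $J+0.0009<1$, and the algorithm satisfies
\[
 \Pp(I=i\mid V_i)=\Gamma\,\Pp(I^*=i\mid V_i)\qquad\text{almost surely, for all }i.
\]
For arbitrary independent nonnegative values, it achieves $\E[\ALG]=\Gamma\,\E[\OPT]$ with
random tie-breaking.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:arrival} and Appendix~\ref{app:atoms}, it suffices to bound the
load of a fixed item. Combine Proposition~\ref{prop:baseline} with Lemmas~\ref{lem:cost}
and~\ref{lem:saving}. Since $P_+\ge\sigma_*P$ and $0.0009\le0.002\,\sigma_*$,
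\[
 L\le J+0.0009+\sigma_*Z,\qquad Z:=\int_0^\infty\frac{mh}{D^2}\dd r+0.002\,h(1)-P .
\]
We show that $Z\le0$. Integration by parts and Table~\ref{tab:integrals} give
\[
 \int_1^\infty\frac{mh}{D^2}\dd r=M(1)h(1)+\int_1^\infty h'M\le\ell-0.034\,h(1).
\]
Adding and subtracting $(1.21-2\omega)s$, we obtain $Z\le Z_1+Z_2$, where
\begin{align*}
 Z_1&:=\int_0^1\frac{g_\omega h}{D^2}\dd r+(0.131\,\omega-0.032)\,h(1),
 \qquad g_\omega(r):=m(r)+1.15\,\omega r+1.21-2\omega,\\
 Z_2&:=\ell-(1.21-2\omega)s-0.0164\,(6\omega-5\omega^2).
\end{align*}

Since $0\le h\le h(1)$ on $[0,1]$,
\[
 Z_1\le h(1)\Bigl[\int_0^1\frac{(g_\omega)_+}{D^2}\dd r+0.131\,\omega-0.032\Bigr].
\]
The bracket is convex in $\omega$, and by Table~\ref{tab:integrals} it is negative at
$\omega=0$ and at $\omega=1/5$. Hence $Z_1\le0$.

For $Z_2$, note that $1.21-2\omega\ge20\omega(1-5\omega)$, because the difference is
$(10\omega-1.1)^2$. By~\eqref{eq:rule}, either $\omega=1/5$ or $20\omega s=(1-\omega)\ell$.
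In both cases,
\[
 \ell-(1.21-2\omega)s\le\ell-(1-5\omega)(1-\omega)\ell=(6\omega-5\omega^2)\,\ell .
\]
As $\ell<0.0164$ by~\eqref{eq:budget}, we conclude that $Z_2\le0$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The items interact in the load analysis only through the sum~\eqref{eq:budget}. This is why
a formula for each item can replace both a numerical search and a joint choice of parameters.

The argument needs the slack $1-J$, which vanishes at $\Gamma_\star$. At the sharp constant,
an item that takes a head start would also have to postpone some of its late inspections, in
order to repay the others. We do not know whether this can be done with a proof as short as
the present one.

\section*{AI Disclosure}

An AI system developed the argument and wrote this paper. Section~\ref{sec:related} lists
the ideas taken from earlier work.

\appendix

\section{One-Variable Estimates}\label{app:estimates}

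Table~\ref{tab:integrals} lists every integral whose numerical value is used in the paper.
The integrands are explicit elementary functions, with $c\approx0.3422819$. The values were
obtained by Simpson's rule with steps between $1/8$ and $1/2$, splitting at the jump of $m$
and at the zeros of $g_\omega$, and they can be reproduced on a calculator. The number $J$
is the classical Hill--Kertz integral, for which \citet[Section~5.5]{PTv1} report
$0.99909\ldots$ at $\Gamma=0.745$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lrl@{}}
\toprule
Integral & Value & Bound used\\
\midrule
$J=\Gamma+\int_0^\infty r/D^2$ & $0.999096$ & between $0.999$ and $0.9991$\\
$\int_0^1r/D^2$ & $0.0994$ & $>0.0984$\\
$\beta(2)=\int_2^\infty r/D^2$ & $0.0628$ & $>0.061$\\
$M(1)=\int_1^\infty m/D^2$ & $-0.0348$ & $<-0.034$\\
$M(5/3)=\int_{5/3}^\infty m/D^2$ & $0.0012$ & between $0$ and $0.0015$\\
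$\int_{5/3}^\infty M=\int_{5/3}^\infty(r-\frac53)\,m/D^2$ & $0.01625$ & $<0.01635$\\
$\int_0^1(g_0)_+/D^2$ & $0.0242$ & $<0.032$\\
$\int_0^1(g_{1/5})_+/D^2$ & $0.0039$ & $<0.0058$\\
\bottomrule
\end{tabular}
\caption{The numerical input to the proof.}
\label{tab:integrals}
\end{table}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}]
(a) From $e^r\ge1+r$ we get $D\ge(1+r)/\Gamma$. From $e^r\ge(er/3)^3$ and $ce^3/27>1/4$ we
get $D\ge1+r+r^3/4$. By the AM--GM inequality, $r+r^3/4\ge r^2$ and
$\frac12+\frac12+r^3/4\ge r$.

(b) Since $D''\le D'$ and $r(1-\theta)=r^2/D\le1$,
\[
 -\Bigl(\frac r{2DD'}\Bigr)'=\frac{r(\theta+D''/D')-1}{2DD'}\le\frac{2r\theta}{2DD'}
 =\frac r{D^2}.
\]
Integrating over $[r,\infty)$ gives $\beta D\ge r/(2D')$, which settles the case $r>2$.

Now let $r\le2$. The derivative of $\beta-0.335/D$ has the sign of $0.335D'-r$, a convex
function that is positive at $0$ and negative at $2$. So $\beta-0.335/D$ first increases and
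then decreases on $[0,2]$. It is positive at both endpoints, because
$\beta(0)=J-\Gamma>0.25$, $D(0)=1/\Gamma$, $\beta(2)>0.061$, and $D(2)>5.5$. Hence
$1+\beta D\ge1.335>4/3+0.001$. Moreover, $r\theta=(1/r+1/D')^{-1}$ is increasing and equals
$1.276\ldots$ at $r=2$. As $8\theta-3\ge1$, the last term on the left side of (b) is at most
$3\cdot0.12^2/64<0.001$.

(c) Let $r>2$. The first three terms of $m$ equal $\frac r2(1-1/D')-1$, which is increasing.
We have $4r\theta>5$ by the previous paragraph, and $\theta'=(ce^r(r-1)-1)/D^2>0$. The
quotient $(4r\theta-5)^2/(8\theta-3)$ increases in $r$ for fixed $\theta$. Its derivative in
$\theta$ has the sign of $4r\theta+5-3r$, which is positive because $r\theta\ge r-1$. Thus
$m$ increases on $(2,\infty)$. Finally, $m(2)=-1/3<m(2+)<0<m(5/2)$.

(d) By (c), $M$ increases on $[0,r_*]$ and then decreases to zero. Since $M(5/3)>0$, it is
positive on $[5/3,\infty)$. On $[0,5/3]$, its slope is at least $1/(2D(5/3)^2)>0.024$.
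Therefore
\[
 \int_0^\infty M_+\le\int_{5/3}^\infty M+\frac{M(5/3)^2}{2\cdot0.024}<0.01635+0.00005 .
 \qedhere
\]
\end{proof}

\section{Distributions with Atoms}\label{app:atoms}

Let $\bar F$ be the average of the distribution functions of $V_1,\ldots,V_n$, and let
$U_1,\ldots,U_n$ be fresh independent uniform variables on $[0,1]$. Replace $V_i$ by the
score
\[
 Y_i:=(1-U_i)\,\bar F(V_i-)+U_i\,\bar F(V_i).
\]
This is the randomized probability integral transform for $\bar F$, so the laws of the
scores average to the uniform law. In particular, the scores are atomless. They are
independent, and $V_i>V_j$ implies $Y_i\ge Y_j$. Hence the index $I^*$ of the largest score
satisfies $V_{I^*}=\OPT$ almost surely.

Run the algorithm on the scores, computing $Y_i$ when item $i$ is inspected. Both $I$ and
$I^*$ depend on $(V_i,U_i)$ only through $Y_i$, so the atomless case gives
$\Pp(I=i\mid V_i,U_i)=\Gamma\,\Pp(I^*=i\mid V_i,U_i)$. Multiplying by $V_i$, taking
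expectations, and summing over $i$ yields $\E[\ALG]=\Gamma\,\E[\OPT]$.

\end{document}
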